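\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{definition}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem*{theo*}{Theorem}
\newtheorem*{rema}{Remark}

\begin{document}

\title{T-dual branes and Lefschetz thimbles for toric Fano orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We make T-duality compatible with the holomorphic Hori-Vafa superpotential $W$. On any toric Fano orbifold, every line bundle has a hermitian metric whose T-dual Lagrangian lies over a ray of the $W$-plane near infinity. For rational multiples of the canonical class this Lagrangian is exactly a Lefschetz thimble. In general it is isotopic to one, if $W$ is Morse with distinct critical values. For weighted projective spaces, T-duality takes the Beilinson collection to a distinguished basis of thimbles. This gives homological mirror symmetry in every dimension for their toric noncommutative deformations.
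\end{abstract}
\maketitle

\section{Introduction}

The mirror of a toric Fano variety $X$ is a Laurent polynomial $W$ on $Y=(\bC^*)^n$ \cite{hv}. Homological mirror symmetry \cite{k} compares the coherent sheaves on $X$ with a Fukaya category of $(Y,W)$, whose basic objects are the Lefschetz thimbles of $W$ \cite{hiv} \cite{se}. In this form it is proved by Auroux, Katzarkov and Orlov for weighted projective planes and their noncommutative deformations \cite{ako}, and by Futaki and Ueda for $\bP^n$ \cite{fu}. The theorems for general toric varieties first replace $W$ by something more combinatorial. Abouzaid uses a non-holomorphic tropical localization \cite{ab} \cite{ab2}. Hanlon and Hicks use conditions on the separate monomials \cite{ha} \cite{hh}; see \cite{bhh} for stacks and for a recent survey. Fang, Liu, Treumann and Zaslow \cite{fltz} and Kuwagaki \cite{ku} use a conical Lagrangian, which is related to a fiber of $W$ in \cite{gs} \cite{zh} and to wrapped Floer theory in \cite{gps}.

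T-duality \cite{syz} \cite{lyz} turns a hermitian line bundle on $X$ into a Lagrangian section in $Y$ \cite{ch}. Fang \cite{fa} proves that the sections dual to $n+1$ consecutive line bundles on $\bP^n$ generate a category equivalent to $D^bCoh(\bP^n)$. His category does not involve $W$. He observes that the images of his sections under $W$ appear to be thickened rays, so that they are not the thimbles of \cite{hiv}, and he hopes that a renormalization will repair this. Thimbles have since been compared with T-dual branes in relative homology \cite{fz}, and Hanlon conjectures that every line bundle is mirror to a thimble \cite[Conjecture 4.12]{ha}. We show that, after renormalization, the thickening can be removed altogether by a choice of hermitian metric.

\begin{theo*}
Let $X$ be a toric Fano orbifold, and let $(Y,W)$ be its mirror with the K\"ahler form of Section \ref{mirror}.
\begin{enumerate}
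\item Every line bundle $E$ has an invariant hermitian metric whose T-dual $\cL(E)$ is mapped by $W$ into the positive real axis outside a compact set.
\item If $c_1(E)\in\bQ\, c_1(X)$, the metric can be chosen so that $\cL(E)$ is equal to a Lefschetz thimble of $W$. If $W$ is Morse with distinct critical values, then for every $E$ the brane $\cL(E)$ is isotopic to a thimble, in the sense of Proposition \ref{isotopy}.
\item If $X$ is a manifold, the directed Fukaya category $\cF$ of $(Y,W)$ on the branes dual to any $E_0,\dots,E_{\ell-1}$ is quasi-isomorphic to the directed dg category of these line bundles. For a full exceptional collection, $D\cF\cong D^bCoh(X)$.
\item If $X=\bP(q_0,\dots,q_n)$ and $\ell=\sum q_j$, the K\"ahler form can be taken flat, and $\cO,\dots,\cO(\ell-1)$ are T-dual to a distinguished basis of thimbles. For every B-field $B\in H^2(Y;\bC)$, their Fukaya-Seidel category satisfies $D\cF_B\cong D^bCoh(X_B)$, where $X_B$ is the corresponding toric noncommutative deformation of $X$.
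\end{enumerate}
\end{theo*}

For $\bP^n$ and $B=0$, part (4) is Fang's theorem with true thimbles as the branes. To our knowledge, parts (1) and (2) and the noncommutative case of (4) for $n\ge3$ are new. In (3), and in (4) for $B=0$, abstract equivalences are known from the works above. The new point there is that T-duality realizes them for $W$ itself, and the proof of (3) uses the main comparison theorem of \cite{ha}. Part (2) gives a geometric form of Hanlon's conjecture in the Fano case. The isotopy in (2) cannot always be improved to an equality, as we show on $\bP^1\times\bP^1$.

\begin{rema}
Our metrics are continuous on $X$ and smooth on the open orbit, which is the part seen by T-duality. We do not prove smoothness along the toric boundary. Generation of the whole Fukaya-Seidel category is asserted only in (4).

The idea of obtaining line bundles by rotating the coefficients of $W$ is Hanlon's, and the spiral vanishing paths for $\bP^n$ are drawn in \cite[Section 1.1]{ha}. K\"ahler forms adapted to a fan appear in \cite{ha} and \cite{zh}, and the Morse-theoretic view of Floer theory for sections is Abouzaid's. Our main contribution is the estimate in Section \ref{objects}. It shows that parallel transport for the true $W$ never creates a vertical tangent if the coefficients rotate slowly.
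\end{rema}

\section{Mirror of toric Fano orbifolds}\label{mirror}

Let $N\cong\bZ^n$ have dual lattice $M$. Let $P\subset N_\bR$ be a simplicial lattice polytope with vertices $v_1,\dots,v_d$ and with $0$ in its interior. The fan over the faces of $P$, with generators $v_j$, defines a toric Fano orbifold $X$, regarded as a smooth stack. Its toric divisors are $D_1,\dots,D_d$.

Each $x\in N_\bR$ is uniquely a sum $\sum x_jv_j$, where $x_j\ge0$ and the $v_j$ with $x_j>0$ span a cone of the fan. The functions $x_j$ are piecewise linear, and $\nu=\sum x_j$ is convex and comparable to a fixed Euclidean norm $|x|$. Where $x_j>0$, moving in the direction $v_j$ increases $x_j$ at unit speed and changes no other $x_l$.

The complex structure of the mirror is determined by a convex function on $N_\bR$. The potential of a K\"ahler form on $X$ gives only a bounded domain in $(\bC^*)^n$ \cite{au}. We renormalize by using a function of quadratic growth.

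\begin{lemm}\label{potential}
There are constants $\kappa_j>0$ and $K$ such that $U_0=\frac12\sum\kappa_jx_j^2+\frac12K\nu^2$ has the following properties. The function $U_0-c|x|^2$ is convex for some $c>0$, and
$$\partial_{v_j}U_0\le\kappa_jx_j+K\nu$$
almost everywhere, with equality where $x_j>0$. For a weighted projective space, $U_0$ can be taken to be a quadratic form.
\end{lemm}
\proof The equality where $x_j>0$ holds for any constants. Take $\kappa_j=1$. On a maximal cone not containing $v_j$, expand $v_j=\sum b_lv_l$ in the generators of that cone. Since $P$ is convex and simplicial, $\sum b_l<1$. Hence
$$\partial_{v_j}U_0=\sum b_lx_l+K\nu\sum b_l\le K\nu$$
once $K>0$ is large. The function $U_0$ is a positive definite quadratic form on each maximal cone. If $v_j$ is the generator gained on crossing a wall, then $\partial_{v_j}U_0$ jumps there from at most $K\nu$ to $K\nu$. This gives the convexity.

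For $\bP(q_0,\dots,q_n)$ we assume $\gcd(q_j)=1$ and take $N=\bZ^{n+1}/\bZ q$, so that $\sum q_jv_j=0$. Put $\ell=\sum q_j$, $\kappa_j=\ell/q_j$ and $K=-1$. The expression $\kappa_jx_j-\nu$ is unchanged when a multiple of $q$ is added to $(x_0,\dots,x_n)$, so it is a linear function on $N_\bR$. One checks that $U_0=\frac12\sum\kappa_j^{-1}(\kappa_jx_j-\nu)^2$ and $\partial_{v_j}U_0=\kappa_jx_j-\nu$.\qed

A bar over a real function on $N_\bR$ denotes its convolution with a fixed radial probability density, smooth and supported in the unit ball. Put $U=\overline{U_0}$ and $H=\operatorname{Hess}U$. Then $H\ge c$, so $y=dU:N_\bR\to M_\bR$ is a diffeomorphism.

\begin{defi}
The mirror of $X$ is $Y=N_\bR\times M_\bR/2\pi M$, with symplectic form $\omega=\langle dx\wedge d\theta\rangle$ and holomorphic coordinate $z=\exp(y+i\theta)\in M\otimes\bC^*$. The superpotential is
$$W=\sum\cc_jz^{v_j},\qquad z^{v_j}=e^{y_j+i\theta_j},\quad y_j=\langle y,v_j\rangle,\quad\theta_j=\langle\theta,v_j\rangle,$$
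with arbitrary coefficients $\cc_j>0$.
\end{defi}

The form $\omega$ is K\"ahler, with metric $H^{-1}$ in the coordinate $y+i\theta$. For weighted projective spaces it is the flat form $\sum(q_j/\ell)\,dy_j\wedge d\theta_j$.

We record what we need about $U$. Its derivatives of positive order are $O(1+|x|)$, and those of $\bar x_j$ are bounded. By Lemma \ref{potential},
\begin{equation}\label{y}
y_j\le\kappa_j\bar x_j+K\bar\nu,
\end{equation}
with equality if $x_j>0$ on the closed unit ball about the point. If both $x_j$ and $x_l$ are positive on that ball, differentiation gives
\begin{equation}\label{gram}
H(v_j,v_l)=\kappa_j\delta_{jl}+K.
\end{equation}

\section{T-duality and Lefschetz thimbles}

\subsection{Metrics and sections}

Use $x=-\log|\cdot|\in N_\bR$ as the coordinate on the open orbit of $X$ modulo the compact torus. Let $E=\cO(\sum a_jD_j)$ with $a\in\bZ^d$. An invariant metric $h$ on $E$ gives the canonical rational section a norm $e^{-\psi(x)}$. The metric is continuous on $X$ exactly when $\psi-\sum a_jx_j$ extends continuously to $X$. Restricting the Chern connection to the torus fibers gives the T-dual Lagrangian \cite{fa} \cite{ch}
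$$\cL(E,h)=\{\theta=-2\pi\,d\psi(x)\}\subset Y,$$
which we call the \emph{graph} of $\psi$.

We will construct such graphs by parallel transport. A family of smooth complex hypersurfaces $\{F(s,\cdot)=0\}$ has a unique velocity field that is $\omega$-orthogonal to them. Its flow preserves their symplectic forms, so a Lagrangian in one hypersurface sweeps out an immersed Lagrangian in $Y$. A \emph{Lefschetz thimble} is the special case $F=W-\gamma(s)$. Here $\gamma$ is an embedded path that starts at the value of a nondegenerate critical point and meets no other critical value, and one takes all trajectories issuing from that point.

On $\{\theta=0\}$, the function $W$ is proper and strictly convex in $y$. Its minimum $w_0$ is attained at a nondegenerate critical point of $W$ on $Y$. By conjugation symmetry, $\{\theta=0\}$ is swept out from this point by transport along $[w_0,\infty)$.

\subsection{Sections fibered over a ray}\label{objects}

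Fix a smooth function $\varrho$ that equals $0$ on $(-\infty,0]$, equals $1$ on $[1,\infty)$, and has positive derivative in between. For $a\in\bR^d$, a small $\eps>0$ and a large $s_0$, set
$$\varphi_j(s)=2\pi a_j\,\varrho(\eps(s-s_0)),\qquad F=\sum\cc_je^{i\varphi_j(s)}z^{v_j}-e^s.$$
The coefficients rotate only between $s_0$ and $s_1=s_0+1/\eps$. Let $L(a)$ be the union of the disc $\{\theta=0,\ W\le e^{s_0}\}$ and the transport of its boundary sphere $V$ through the hypersurfaces $\{F=0\}$, $s\ge s_0$.

\begin{prop}\label{section}
Let $a$ range over a bounded set. If $\eps$ is small and $s_0$ is then large, $L(a)$ is the graph of a smooth function $\psi_a$ on $N_\bR$. There are $c',C'>0$ such that
\begin{equation}\label{decay}
|\partial_{v_j}\psi_a-a_j|\le C'e^{-c'x_j}\qquad\text{on $N_\bR$, for all $j$.}
\end{equation}
\end{prop}

In the proof, $c$, $C$ and the constants implied by $O(\cdot)$ are independent of $\eps$ and $s_0$, while $c'$ and $C'$ may depend on them. All constants are uniform over the trajectories. We put $\delta=\sqrt\eps$ and take $s_0$ so large that $e^{-cs_0}\le\eps$ for the finitely many $c$ that occur.

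Along a trajectory, lift $\theta$ to $M_\bR$ starting from $0$, and write
$$\zeta_j=\cc_jz^{v_j}e^{i\varphi_j-s}=r_je^{i\eta_j},\qquad\eta_j=\theta_j+\varphi_j,\qquad\xi=\sum\zeta_jv_j,\qquad G=H(\xi,\bar\xi).$$
The hypersurface is $\sum\zeta_j=1$, and the transport equation is
\begin{equation}\label{transport}
\frac{dx}{ds}=\Re(\lambda\bar\xi),\qquad\frac{d\theta}{ds}=H\,\Im(\lambda\bar\xi),\qquad\lambda=\frac{1-i\sum\varphi_j'\zeta_j}{G}.
\end{equation}

Consider the trajectory starting over $x^0$. Let $\sigma$ be the set of $j$ with $x_j(x^0)>\alpha\nu(x^0)$, where $\alpha=\min\kappa_j/(2n\max\kappa_j)$. The $v_j$ with $j\in\sigma$ span a nonzero cone of the fan. Let $\Omega$ be the open unit neighborhood of $x^0+\sum_\sigma\bR_{\ge0}v_j$. For $j\in\sigma$, let $\tau_j\in[s_0,\infty]$ be the first time at which $r_j\le\delta$.

\begin{lemm}\label{trajectory}
The trajectory exists for all $s\ge s_0$ and has the following properties.
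\begin{enumerate}
\item[(i)] It stays over $\Omega$, with $\nu\ge cs$, and $r_l\le Ce^{-c\nu}$ for $l\notin\sigma$.
\item[(ii)] For $j\in\sigma$ we have $r_j\le2$ and $\int_{\tau_j}^\infty r_j\,ds\le C\delta$, and $|\eta_j|\le C\delta$ for $s\le\tau_j$.
\item[(iii)] We have $c\le G\le C$ and $|\theta|\le Cs$.
\end{enumerate}
\end{lemm}
\proof Some $r_j$ is at least $1/d$, so $s\le C(1+\nu)$ and hence $\nu\ge cs$. In particular $\nu(x^0)$ is large. It follows that on $\Omega$ the equality in \eqref{y} and the identity \eqref{gram} hold for indices in $\sigma$.

We argue by continuity, assuming that $x\in\Omega$ and that $r_j\le2$ for $j\in\sigma$. For $l\notin\sigma$ we have $x_l\le\alpha\nu+C$ on $\Omega$. The largest coordinate $x_j$ is at least $\nu/n$, so its index lies in $\sigma$. By \eqref{y},
$$y_l-y_j\le\kappa_l\bar x_l-\kappa_j\bar x_j\le-c\nu+C,$$
which gives $r_l\le Ce^{-c\nu}$. Since $H=O(\nu)$, the indices outside $\sigma$ contribute only $O(e^{-cs})$ to \eqref{transport}.

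In particular $\sum_\sigma\zeta_j=1+O(e^{-cs})$, so $Q=\sum_\sigma\kappa_jr_j^2\ge c$. By \eqref{gram},
$$H(v_j,\bar\xi)=\kappa_j\bar\zeta_j+K+O(e^{-cs})\quad(j\in\sigma),\qquad G=Q+K+O(e^{-cs}).$$
Thus $G\le C$. Also $G\ge c$, because $H\ge c$ and the $v_j$ with $j\in\sigma$ are linearly independent. Substituting in \eqref{transport} gives
\begin{equation}\label{zeta}
\frac{d\log\zeta_j}{ds}=\frac{\kappa_j\bar\zeta_j-Q}{G}+O(\eps)\qquad(j\in\sigma).
\end{equation}
For $s\ge s_1$ the error is $O(e^{-cs})$.

Whenever $r_j\le\delta$, the real part of \eqref{zeta} is at most $-c$. So $r_j\le\delta e^{-c(s-\tau_j)}$ for $s\ge\tau_j$. Before $\tau_j$ we have $r_j>\delta$ and
$$\eta_j'=-\kappa_jG^{-1}r_j\sin\eta_j+O(\eps),$$
which keeps $|\eta_j|\le C\eps/\delta=C\delta$. The real part of $\sum\zeta_j=1$ now gives $r_j\le3/2$.

For $s<\tau_j$, the coefficient $\Re(\lambda\bar\zeta_j)$ of $v_j$ in $dx/ds$ is positive and bounded. All remaining terms of $dx/ds$ have integral $O(\delta)$. Therefore
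\begin{equation}\label{path}
x(s)=x^0+\sum_\sigma t_jv_j+O(\delta),\qquad0\le t_j\le C\min(s,\tau_j).
\end{equation}
Both assumptions have been strictly improved, so they persist. As $dx/ds$ is bounded and $G\ge c$, the trajectory exists for all time. Finally $Hv_j=dy_j$ is bounded on $\Omega$ for $j\in\sigma$, so $d\theta/ds$ is bounded.\qed

\begin{lemm}\label{tangent}
The projection of $L(a)$ to $N_\bR$ is a local diffeomorphism.
\end{lemm}
\proof Fix a trajectory. We first choose coordinates in which the terms of $F$ indexed by $\sigma$ are holomorphic for a flat metric. Write $x=\sum_\sigma t_jv_j+q$, with $q$ in a fixed complement. The matrix $\Gamma=(\kappa_j\delta_{jl}+K)_{j,l\in\sigma}$ is positive definite. By \eqref{y} and \eqref{gram}, on the convex set $\Omega$ we have
$$(y_j)_{j\in\sigma}=\Gamma(t+g(q)),$$
where the derivatives of $g$ of positive order are bounded.

Let $w\in\bC^n$ have real part $(\Gamma^{1/2}(t+g(q)),q)$, and let its imaginary part be the conjugate momenta. This is a Darboux chart in which $\{\theta=0\}=\{\Im w=0\}$. For $j\in\sigma$ we have $y_j+i\theta_j=b_j\cdot w$, with constant real vectors $b_j$. The dot denotes the complex bilinear product.

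Let $F_\sigma$ be $F$ with the terms $l\notin\sigma$ removed. It is holomorphic in $w$. By Lemma \ref{trajectory} (i) and (iii), the first and second derivatives of $F-F_\sigma$ in $(s,w)$ are $O(e^{s-cs})$ along the trajectory.

Write $F=F_1+iF_2$, and let $X_k=(\partial_\theta F_k,-\partial_xF_k)$ be the Hamiltonian fields. On $\{F=0\}\subset\bR\times Y$, the transport direction is spanned by
$$Z=e^{-s}\big(dF_1(X_2)\,\partial_s+(\partial_sF_2)X_1-(\partial_sF_1)X_2\big),\qquad ds(Z)=e^sG.$$
For $F_\sigma$ in place of $F$, the $w$-component of this expression is $-e^{-s}\partial_sF_\sigma\,\overline{\partial_wF_\sigma}$. So the $w$-component of $Z$ is
$$\mu\sum_\sigma e^s\bar\zeta_j\,b_j,\qquad\mu=1-i\sum_\sigma\varphi_j'\zeta_j,$$
up to an error that is $O(e^{s-cs})$ together with its first derivatives.

Take a nonzero tangent vector $(\dot s,\dot w)$ to the lift of $L(a)$ to $\bR\times Y$, and carry it along the flow of $Z$. Put
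$$\dot u_j=b_j\cdot\dot w,\qquad S=\sum_\sigma r_j|\dot u_j|,\qquad T=\sum_\sigma r_j|\dot u_j|^2.$$
Then $S^2\le CT$. The constraint $dF=0$ gives $|\dot s|\le CS+Ce^{-cs}|\dot w|$, and in particular $\dot w\ne0$.

The quantity $e^s\bar\zeta_j$ depends on $s$ only through $\varphi_j$, so its variation is $e^s\bar\zeta_j(\overline{\dot u_j}+O(\eps)\dot s)$. The variation of $\mu$ is $O(\eps)(S+|\dot s|)$. Dividing the linearized equation by $ds(Z)$, we get
$$\frac{d\dot w}{ds}=\frac1G\sum_\sigma\Big(\bar\zeta_j\overline{\dot u_j}+O(\eps)\,r_j(|\dot u_j|+S)\Big)b_j+O(e^{-cs})|\dot w|.$$
Pairing with $\dot w$ and with its conjugate gives
\begin{align*}
\frac d{ds}\Re(\dot w\cdot\dot w)&\ge\frac2G\sum_\sigma r_j\cos\eta_j\,|\dot u_j|^2-C\eps T-Ce^{-cs}|\dot w|^2,\\
\frac d{ds}|\dot w|^2&\le\frac2G\,T+C\eps T+Ce^{-cs}|\dot w|^2.
\end{align*}

Let $e(s)$ be $e^{-cs}$ plus the sum of those $r_j$ with $j\in\sigma$ and $\tau_j\le s$. By Lemma \ref{trajectory} (ii), $\int_{s_0}^\infty e\le C\delta$, and $\cos\eta_j\ge3/4$ for the other $j\in\sigma$. So for every $p\in[0,\frac12]$,
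$$\frac d{ds}\Re(\dot w\cdot\dot w)-p\,\frac d{ds}|\dot w|^2\ge-C_1e(s)|\dot w|^2,$$
with $C_1$ independent of $\eps$ and $s_0$. Put $p(s)=\frac12-C_1\int_{s_0}^se$, which stays above $\frac14$ for small $\eps$. Then $\Re(\dot w\cdot\dot w)-p(s)|\dot w|^2$ is nondecreasing. It is positive at $s_0$, where $\dot w$ is real. Hence
$$|\Re\dot w|^2-|\Im\dot w|^2=\Re(\dot w\cdot\dot w)>0$$
for all $s$. Since $\Re w$ is a coordinate on $N_\bR$, the vector has nonzero projection.\qed

\proof[Proof of Proposition \ref{section}]
The projection is proper because $\nu\ge cs$. By Lemma \ref{tangent} it is a covering of $N_\bR$ by a connected manifold, hence a diffeomorphism. Being Lagrangian, $L(a)$ is the graph of a function $\psi_a$.

For $s\ge s_1$ we have $\eta_j=-2\pi(\partial_{v_j}\psi_a-a_j)$. For $j\in\sigma$, \eqref{zeta} then reads
$$\eta_j'=-\kappa_jG^{-1}r_j\sin\eta_j+O(e^{-cs}).$$
Suppose $\tau_j\ge s_1$. On $[s_1,\tau_j]$ we have $r_j\ge\delta$ and $|\eta_j|\le C\delta$, so $\eta_j$ decays exponentially. After $\tau_j$, the first term cannot increase $|\eta_j|$ while $|\eta_j|\le\pi$, and the second has integral $O(e^{-c\tau_j})$. Thus
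\begin{equation}\label{eta}
|\eta_j(s)|\le C'e^{-c'\min(s,\tau_j)}.
\end{equation}
Together with Lemma \ref{trajectory}, this bounds $\int_{s_1}^\infty|\Im\zeta_j|\,ds$ by $C'$ for every $j\in\sigma$, including those with $\tau_j<s_1$. As $\lambda$ is real for $s\ge s_1$, \eqref{transport} gives $|\theta|\le C'$. So \eqref{eta} also holds when $\tau_j<s_1$.

By \eqref{path}, $x_j\le C'+C\min(s,\tau_j)$ for $j\in\sigma$, and $x_l\le C'$ for $l\notin\sigma$. This proves \eqref{decay} for $s\ge s_1$. The rest of $L(a)$ is compact.\qed

\begin{prop}\label{metric}
For $a\in\bZ^d$, the function $\psi_a$ defines a continuous metric on $E=\cO(\sum a_jD_j)$. Outside a compact set, $W$ is real and positive on its T-dual $\cL(E)=L(a)$.
\end{prop}
\proof On a maximal cone the $x_j$ are linear coordinates. By \eqref{decay}, the derivative of $\psi_a-\sum a_lx_l$ with respect to $x_j$ is at most $C'e^{-c'x_j}$ in absolute value. So this function extends continuously to the closure $[0,\infty]^n$ of the cone. These closures cover $X$ modulo the compact torus, and they meet in closures of common faces, where the extensions agree. Finally, for $s\ge s_1$ the equation $F=0$ says that $W=e^s$.\qed

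\subsection{Passing to thimbles}

Write $\one=(1,\dots,1)\in\bR^d$. The condition $c_1(E)=t\,c_1(X)$ means that $a_j=t+\langle m,v_j\rangle$ for some $m\in M_\bQ$ and all $j$. The parameter $\beta$ below is needed in Section \ref{categories}.

\begin{prop}\label{thimble}
Let $a\in\bZ^d$ have this form, and let $\beta\in\bR$. There is a function satisfying \eqref{decay} for the vector $a+\beta\one$ whose graph is a Lefschetz thimble of $W$. Its path is
$$\gamma(s)=\exp\big(s+2\pi it-2\pi i(t+\beta)\varrho(\eps(s-s_0))\big),\qquad s\ge\log w_0,$$
bent slightly if its initial radial segment meets other critical values. For $\beta=0$ the function defines a continuous metric on $E$.
\end{prop}
\proof For the vector $(t+\beta)\one$ all the $\varphi_j$ are equal. So $\{F=0\}$ is the fiber of $W$ over $e^{-2\pi it}\gamma(s)$, and $L((t+\beta)\one)$ is the thimble over this path.

Adding the linear function $m$ to $\psi_{(t+\beta)\one}$ translates its graph by $\theta\mapsto\theta-2\pi m$. This is a K\"ahler isometry. It multiplies every $z^{v_j}$ by $e^{-2\pi i(a_j-t)}=e^{2\pi it}$, so the new graph is the thimble over $\gamma$. It satisfies \eqref{decay} for $a+\beta\one$, and the proof of Proposition \ref{metric} applies when $\beta=0$.

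Other critical values can lie on $\gamma$ only where $s<s_0$. A $C^\infty$-small bend in that range avoids them, and it moves the compact starting disc by a $C^1$-small amount. The proofs above use the following properties of that disc: it projects locally diffeomorphically to $N_\bR$, and along its boundary $|\theta|=O(\delta)$, $r_j\le3/2$ and $\Re(\dot w\cdot\dot w)>\frac12|\dot w|^2$. All of them survive the bend.\qed

For other line bundles we follow the monodromy idea of \cite[Section 4.4]{ha}. A \emph{cap} for a hypersurface is an embedded compact Lagrangian disc that meets the hypersurface exactly in its boundary.

\begin{prop}\label{isotopy}
Suppose that $W$ is Morse with distinct critical values. For any $E$ and all large $R$, the disc $\cL(E)\cap\{|W|\le R\}$ is isotopic to a Lefschetz thimble through caps for $W^{-1}(R)$.
\end{prop}
\proof For $\cc\in(\bC^*)^d$ let $W_\cc$ be the Laurent polynomial with these coefficients. Put $\xi=\sum\cc_jz^{v_j}v_j$ and $\Lambda=\max|z^{v_j}|$, so that $\Lambda$ grows exponentially in $|x|$. Far out in $Y$, the monomials comparable to $\Lambda$ belong to one face of $P$, and so their exponents are linearly independent. Hence $|\xi|\ge c\Lambda$ outside a compact set, locally uniformly in $\cc$.

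It follows that critical points do not escape to infinity and that transport along paths of regular values is complete. Moreover, the coefficients for which $W_\cc$ fails to be Morse with distinct critical values form a proper analytic subset.

Given a path $\cc(t)$, write $W_t=W_{\cc(t)}$, and let $R-2$ exceed the moduli of all critical values. Consider the Hamiltonian
$$\chi(|W_t-R|)\,\Im\big(\bar\lambda_t(W_t-R)\big),\qquad\lambda_t=-\partial_tW_t/H(\xi,\bar\xi),$$
where $\chi$ is $1$ near $0$ and vanishes beyond $1$. On its support we have $\lambda_t=O(1/\Lambda)$, $\partial_\theta\lambda_t=O((1+|x|)/\Lambda)$ and $\partial_\theta W_t=O(\Lambda)$. So its $\theta$-derivative is bounded and its flow $\Phi_t$ is complete. Along $W_t^{-1}(R)$ its vector field is the transport field, so $\Phi_t$ takes $W_0^{-1}(R)$ onto $W_t^{-1}(R)$. If $K_t$ is a family of caps for $W_t^{-1}(R)$, then $\Phi_1\Phi_t^{-1}K_t$ is an isotopy of caps from $\Phi_1K_0$ to $K_1$.

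Apply this first to the loop $\cc_j(t)=\cc_je^{2\pi ita_j}$ and the discs $K_t=L(ta)\cap\{s\le\log R\}$. For large $R$ these are caps, by Proposition \ref{section}. The disc $K_1$ is the one in the statement, and $K_0$ lies in $\{\theta=0\}$.

Next perturb the loop, keeping its ends, so that it avoids the analytic subset above. Let $\Phi_t'$ be the flow of the new loop. Bend $[w_0,R]$ slightly to avoid the other critical values, which gives a thimble $K_0'$ isotopic to $K_0$. Drag this path by an isotopy of the disc $|w|<R$ that follows the critical values. Its thimbles $K_t'$ are caps, so $K_1'$ is isotopic to $\Phi_1'K_0'$. The homotopy between the two loops gives an isotopy of caps from $\Phi_1K_0$ to $\Phi_1'K_0$. Hence $K_1$ is isotopic to the thimble $K_1'$.\qed

The isotopy cannot be dispensed with.

\begin{prop}
Let $X=\bP^1\times\bP^1$, with $\kappa_j=1$ and the standard norm on $N_\bR=\bR^2$. Suppose a metric on $\cO(k_1,k_2)$ is T-dual to a thimble whose path $\gamma$ ends along the positive real axis. Then $|k_1-k_2|\le1$.
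\end{prop}
\proof Here $W=\cc_1(z_1+z_1^{-1})+\cc_2(z_2+z_2^{-1})$. Each inversion $z_k\mapsto z_k^{-1}$ preserves $W$, $\omega$ and the critical points, and hence the thimble. Since the thimble is a section, its points over the first axis of $N_\bR$ are fixed by the second inversion. So $z_2=\pm1$ there.

Over the positive half-axis we have $|z_1|>1$, and $W$ runs through all of $\gamma$. Apart from its initial point, $\gamma$ therefore avoids the segment $I_1=p_1+[-2\cc_1,2\cc_1]$, where $p_1=2\cc_2z_2$. We have
$$\arg(W-p_1)=\theta_1+\arg(1+z_1^{-2}).$$
The last term stays in $(-\pi/2,\pi/2)$ and vanishes at both ends. The angle $\theta_1$ changes by $-2\pi k_1$ over the whole axis, and by symmetry it changes by $-\pi k_1$ over the half-axis. So $\gamma$ winds by $-\pi k_1$ about $p_1$.

In the same way $\gamma$ avoids a real segment $I_2$ and winds by $-\pi k_2$ about its center $p_2$. Both segments contain the critical value, so $[p_1,p_2]\subset I_1\cup I_2$. Off $[p_1,p_2]$, the argument of $(w-p_1)/(w-p_2)$ lies in $(-\pi,\pi)$, and it tends to $0$ at infinity. The two windings thus differ by at most $\pi$.\qed

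\section{The comparison of the categories}\label{categories}

Let $E_k=\cO(\sum a^k_jD_j)$ for $0\le k<\ell$, and choose small numbers $0\le\beta_0<\dots<\beta_{\ell-1}$. Let $L_k$ be the graph of the function $\psi_k$ that Proposition \ref{section} or \ref{thimble} gives for $a^k+\beta_k\one$. Near infinity $L_k$ lies over the ray $\arg W=-2\pi\beta_k$. It is the brane $\cL(E_k)$ with its ray turned, as is required for defining morphisms. Being a section, it has a canonical grading and spin structure.

\begin{defi}
The directed $A_\infty$ category $\cF$ has objects $L_0,\dots,L_{\ell-1}$. Its morphisms from $L_k$ to $L_{k'}$ are $CF^*(L_k,L_{k'})$ for $k<k'$, the multiples of the identity for $k=k'$, and zero for $k>k'$. Coefficients are in $\bC$. All perturbations, of the Lagrangians and of the complex structure, are compactly supported.
\end{defi}

This is the usual Floer theory of a Landau-Ginzburg model. For a holomorphic polygon $u$, the open mapping theorem bounds $W\circ u$, because the rays are distinct. So the boundary of $u$ stays in a compact set, and the maximum principle for the monomials bounds $u$. By continuation \cite{se2}, compactly supported changes of the $\psi_k$ and of the complex structure do not change $\cF$ up to quasi-isomorphism. When the $L_k$ are a distinguished basis of thimbles, $\cF$ is the Fukaya-Seidel category of $W$ in its description by thimbles.

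The complex $CF^*(L_k,L_{k'})$ splits over $m\in M$. Its summand $CF^*_m$ is generated by the critical points of $\psi_{k'}-\psi_k+m$, graded by Morse index. All operations add the labels $m$, as one sees by lifting polygons to the universal cover.

Put $\phi_k=\sum_j(a^k_j+\beta_k)\bar x_j$.

\begin{lemm}\label{cutoff}
For all large $R$, the $\psi_k$ have compactly supported modifications that equal $\phi_k$ on $|x|\le R$ and whose graphs are disjoint outside a ball independent of $R$.
\end{lemm}
\proof By \eqref{decay}, $\psi_k-\phi_k$ is bounded. Take $\phi_k+(1-\chi(x/R))(\psi_k-\phi_k)$, where $\chi$ is a cutoff equal to $1$ on the unit ball. At a distant point choose $j$ with $x_j\ge\nu/n$. The derivative in the direction $v_j$ is $a_j^k+\beta_k$ if $|x|\le R$. Otherwise it is within $o(1)$ of this number as $R\to\infty$. These numbers are distinct modulo $\bZ$ for distinct $k$.\qed

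\begin{prop}\label{manifold}
If $X$ is a manifold, $\cF$ is quasi-isomorphic to the directed dg category of $E_0,\dots,E_{\ell-1}$.
\end{prop}
\proof Consider the regions $C_j=\{x_j\ge\alpha\nu\}$. Outside a compact set, $C_j$ lies in the open star of $v_j$. By \eqref{y}, the largest monomial of $W$ at a distant point $x$ has an index $j$ with $x\in C_j$. After enlarging them by a compact set, these regions therefore form a monomial division adapted to the fan, in the sense of \cite[Section 2.1]{ha}. Far out over $C_j$, the monomial $z^{v_j}$ has argument $-2\pi\beta_k$ on the graph of $\phi_k$. So this graph is the monomially admissible section associated with $E_k$, turned by a small angle.

We use Hanlon's theorem \cite[Section 3]{ha}: for a smooth complete toric variety and an adapted division, the $A_\infty$ category of monomially admissible sections is quasi-equivalent to the dg category of line bundles, and its morphisms are computed by the Floer complexes of such turned sections. Hence the directed category $\cF'$ of the graphs of the $\phi_k$ is quasi-isomorphic to the directed dg category of the $E_k$. Like $\cF$, it is unaffected by compactly supported changes.

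Modify the $\psi_k$ as in Lemma \ref{cutoff}. For both $\cF$ and $\cF'$, use an almost complex structure that is constant in $(x,\theta)$ over $|x|\le R$. Use the same generic perturbations for both, supported over a fixed ball. The two categories then have the same generators. By exactness, the areas of polygons are bounded independently of $R$.

Outside a fixed ball, the graphs of the $\phi_k$ are uniformly Lipschitz and stay a positive distance apart. By the monotonicity lemma \cite{si}, a polygon reaching $|x|=R$ would have area at least $cR-C$. For large $R$ no polygon does so, and the two categories count the same polygons.\qed

For orbifolds and B-fields we compute directly. A class $B\in H^2(Y;\bC)$ is an alternating form on $M_\bR$, which we view as a constant $2$-form in $\vartheta=-\theta/2\pi$. Choose a primitive $A_k$ of $B$ on the contractible manifold $L_k$. The category $\cF_B$ counts a polygon with weight $\exp(\int B-\sum\int A_k)$, where $A_k$ is integrated over the side on $L_k$.

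Recall that the sections of $\cO(\sum a_jD_j)$ have a basis of characters $\chi^m$, indexed by the $m\in M$ with $a_j+\langle m,v_j\rangle\ge0$ for all $j$.

\begin{prop}\label{nef}
Suppose that $E_{k'}\otimes E_k^{-1}$ is nef for all $k<k'$. Then $\cF_B$ is quasi-isomorphic to the directed category with morphisms $H^0(X,E_{k'}\otimes E_k^{-1})$ in degree zero and composition
$$\chi^{m'}\circ\chi^m=e^{B(m,m')/2}\chi^{m+m'}.$$
\end{prop}
\proof First let $B=0$. Fix $k<k'$ and $m$, and put
$$f=\psi_{k'}-\psi_k+m,\qquad e_j=a^{k'}_j-a^k_j+\langle m,v_j\rangle+\beta_{k'}-\beta_k,\qquad g=\sum e_jx_j.$$
The function $g$ is convex, since the difference of the bundles is nef and $\nu$ is convex. Also $\chi^m$ is a section exactly when all $e_j$ are positive.

Suppose some $e_j<0$. Convexity and homogeneity give $\partial_{v_j}g\le g(v_j)=e_j$, so $\bar g=\phi_{k'}-\phi_k+m$ has no critical points. By Lemma \ref{cutoff}, $HF^*_m=0$.

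Suppose all $e_j>0$. By \eqref{decay}, $\langle df,x\rangle=g+O(1)$. Call a compactly supported modification of $f$ \emph{radial} if $\langle df,x\rangle>0$ for $x\ne0$ and its Hessian at $0$ is positive definite. A regularized maximum of $f$ and $C+c\sqrt{1+|x|^2}$, with $c$ small and $C$ large, is radial. Such a modification has a single critical point, a minimum, so $HF^*_m$ is $\bC$ in degree zero. The radial modifications form a convex set, so they all determine the same generator $\mathbf e_m$.

For a product $\mathbf e_{m'}\circ\mathbf e_m$, modify the second and third functions so that both successive differences are radial. Their sum is then radial too. The three corners are a single point, so by exactness every triangle has zero area and is constant. The linearized operator at the constant triangle has index zero, and it is injective by the energy identity. Thus the triangle is regular and $\mathbf e_{m'}\circ\mathbf e_m=\pm\mathbf e_{m+m'}$.

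The sign depends only on the linear data at the point. These range over a connected set, so the sign is always the same, and we absorb it by changing the sign of all $\mathbf e_m$ if necessary. The cohomology is concentrated in degree zero, so $\cF$ is formal.

Now let $B$ be arbitrary. On the universal cover $B=dA$, with $A=\frac12B(\vartheta,d\vartheta)$. Take $A_k$ to be the restriction of $A$ to the lift $\vartheta=d\psi_k$. On the lift $\vartheta=d\psi_k+m$ we then have $A-A_k=\frac12B(m,d\vartheta)$. For a generator $p\in CF_m(L_k,L_{k'})$, set $\varpi(p)=\frac12B(m,d\psi_k(p))$.

By Stokes' theorem, a triangle with inputs $p,p'$ of labels $m,m'$ and output $p''$ has weight
$$\exp\big(\tfrac12B(m,m')+\varpi(p'')-\varpi(p)-\varpi(p')\big).$$
Likewise a strip from $p$ to $p''$ has weight $\exp(\varpi(p'')-\varpi(p))$. After rescaling each $p$ by $e^{\varpi(p)}$, the differential is that of $\cF$, and the product acquires the factor $e^{B(m,m')/2}$. Formality follows as before.\qed

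Finally let $X=\bP(q_0,\dots,q_n)$, with $\ell=\sum q_j$ and the flat K\"ahler form. Fix $a\in\bZ^{n+1}$ with $\sum q_ja_j=1$, and take $a^k=ka$, so that $E_k=\cO(k)$.

Give $\bigoplus_{k\ge0}H^0(X,\cO(k))$ the product of Proposition \ref{nef}. The resulting graded algebra $S_B$ is generated by the $n+1$ homogeneous coordinates, which commute up to nonzero scalars. So it is one of the algebras of \cite[Section 2.2]{ako}. We define $Coh(X_B)$ as the category of finitely generated graded $S_B$-modules modulo finite-dimensional ones.

Every deformation of \cite{ako} arises in this way. Indeed, alternating forms on $\bZ^{n+1}=M\oplus\bZ a$ that agree on $M$ give algebras that are Zhang twists of each other, and these have equivalent graded module categories \cite{zg}.

\begin{theo*}
The line bundles $\cO,\dots,\cO(\ell-1)$ are T-dual to a distinguished basis of thimbles of $W$, and $D\cF_B\cong D^bCoh(X_B)$ for every $B$.
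\end{theo*}
\proof The critical points of $W$ are the solutions of $\cc_jz^{v_j}=\lambda q_j$. The relation $\prod(z^{v_j})^{q_j}=1$ fixes $\lambda^\ell$. So there are $\ell$ critical points, with values $e^{2\pi ik/\ell}w_0$.

Apply Proposition \ref{thimble} to $\cO(k)$, with $t=k/\ell$ and $\beta_k=k\beta$, where $0\le\beta<1/\ell$. Use the same $\eps$ and $s_0$ for all $k$. The paths are
$$\gamma_k(s)=e^{s+ik\Theta(s)},\qquad\Theta(s)=2\pi\big(1/\ell-(1/\ell+\beta)\varrho(\eps(s-s_0))\big).$$
Since $|\Theta|\le2\pi/\ell$, two of them meet only where $\Theta=0$. For $\beta=0$ they are disjoint until they merge into the positive real axis, and their thimbles are the T-duals of the $\cO(k)$. For $\beta>0$ they all cross once, transversally, at a single point, and then leave along distinct rays. Up to that point they form a distinguished system of vanishing paths. So $\cF_B$ is the Fukaya-Seidel category of $W$ with B-field $B$.

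By Proposition \ref{nef}, $\cF_B$ is the directed category with morphisms $(S_B)_{k'-k}$ and the multiplication of $S_B$. By \cite[Sections 2.3--2.4]{ako}, the objects $\cO,\dots,\cO(\ell-1)$ form a full strong exceptional collection in $D^bCoh(X_B)$ with these morphisms. Hence $D^bCoh(X_B)$ is the derived category of this directed category.\qed

This is part (4) of the theorem in the introduction. Part (1) is Proposition \ref{metric}, and part (2) is Propositions \ref{thimble} and \ref{isotopy}. Part (3) is Proposition \ref{manifold}, since a full exceptional collection generates $D^bCoh(X)$ and its dg category is quasi-isomorphic to the directed one.

\begin{rema}
Propositions \ref{thimble} and \ref{nef} apply to the powers of the anticanonical bundle on every toric Fano orbifold. The corresponding branes are thimbles over spirals that start at the single critical value $w_0$, and their Floer products give the multiplication in the anticanonical ring of $X$. This realizes Abouzaid's homogeneous coordinate ring \cite{ab}, for the anticanonical polarization, by thimbles of the undeformed superpotential.
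\end{rema}

\end{document}
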